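\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Particles beyond the free boundary]
{Particles beyond the free boundary in the one-dimensional porous medium model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The porous medium model is a constrained exclusion process whose density
follows $\partial_t\rho=\partial_u^2(\rho^2)$, an equation with a free
boundary. We find the scaling limit of the particles which lie beyond this
boundary. With no normalization of mass, they converge to coalescing Brownian
motions emitted by the boundary. Each path carries two particles, and each
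coalescence leaves two particles at rest.

In particular, the rightmost particle has a random limit, strictly ahead of the
free boundary. The $k$th particle from the right, $k=o(N)$, follows the boundary
if and only if $k\to\infty$. This answers, for exponent two, a question of
Blondel, Canc\`es, Sasada and Simon.
\end{abstract}

\maketitle

\section{Introduction and Results}

The porous medium model is an exclusion process in which a particle needs
company in order to move: the contents of sites $x$ and $x+1$ are exchanged at a
rate equal to the number of particles at $x-1$ and $x+2$. An isolated particle
is blocked. Two particles at distance one or two form a \emph{cluster}, which
can travel through any environment. The model is a basic kinetically constrained
lattice gas \cite{BT}. Gon\c calves, Landim and Toninelli \cite{GLT} proved, for
initial profiles bounded away from $0$ and $1$, that its density follows the
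porous medium equation.

The characteristic feature of this equation is finite speed of propagation. A
compactly supported profile stays compactly supported, and a free boundary
separates it from the vacuum. Blondel, Canc\`es, Sasada and Simon
\cite[Section 1]{BCSS} asked how to define the microscopic boundary of the
particle system, how it moves and fluctuates, and how it is related to the
macroscopic one. A hydrodynamic limit cannot decide this, since it does not see
$o(N)$ particles.

Related models suggest that the two boundaries should agree. For the facilitated
exclusion process, Blondel, Erignoux and Simon \cite{BES} proved that the
microscopic interface follows the interface of a Stefan problem. For energy
exchange models governed by the porous medium equation, simulations of Hurtado
and Krapivsky \cite{HK} show front fluctuations of lower order than the
displacement of the front. We know of no earlier limit theorem for the extreme
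particles of the porous medium model.

We show that here the two boundaries do not agree, and we identify the limit of
the whole configuration in the vacuum (Theorem \ref{main}). Clusters escape from
the bulk and travel macroscopic distances. When two of them meet, one goes on and
the other breaks into two blocked particles. The limits of the extreme particles
follow (Theorem \ref{front}). For comparison, in simple exclusion there is no free
boundary, and the leading particle of a step is at distance of order
$\sqrt{t\log t}$, with Gumbel fluctuations \cite{Ar83,CS}.

Three estimates enter the proof. First, a localized entropy inequality shows that
only polylogarithmically many particles reach the vacuum. Second, an explicit
corrector makes the position of a cluster a martingale, except when four particles
are in contact. Third, the time which a tagged cluster spends in such contacts is
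controlled even at the free boundary. For this last bound we use the method of
Jara, Landim and Sethuraman \cite{JLS09,JLS13}: in one dimension, an entropy of
order $N$ and the Feynman--Kac formula suffice to estimate a local function at a
single tagged location. Localization of entropy goes back to Fritz \cite{Fritz},
and path arguments with mobile clusters to \cite{BT,GLT}.

We also need the hydrodynamic limit for profiles which vanish. It is stated in
\cite{BCSS}, but that preprint carries a notice that one step of its proof is
missing. We therefore prove the version we need.

\medskip

Let $\eta^x$ be the configuration obtained from $\eta\in\{0,1\}^{\bb Z}$ by
exchanging $\eta(x)$ and $\eta(x+1)$, and let
\[
(Lf)(\eta)=\sum_x c_x(\eta)\,[f(\eta^x)-f(\eta)],\qquad
c_x(\eta)=\eta(x-1)+\eta(x+2).
\]
The operator $L$ is symmetric with respect to counting measure. Write $f_x$ for
the translate of a local function $f$. The current is a gradient:
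\begin{equation}\label{grad}
c_x\,[\eta(x)-\eta(x+1)]=h_x-h_{x+1},\qquad
h=\eta(-1)\eta(0)+\eta(0)\eta(1)-\eta(-1)\eta(1).
\end{equation}

Let $\rho_0:\bb R\to[0,1]$ be continuous and positive on a bounded open interval,
and zero elsewhere. Let $\eta_t$, $0\le t\le T$, be the process generated by $N^2L$
and started from the product measure $\mu^N$ with means $\rho_0(x/N)$. Let $\rho$
be the bounded weak solution of
\[
\partial_t\rho=\partial_u^2(\rho^2),\qquad \rho(0,\cdot)=\rho_0,
\]
and let $s(t)$ be the right end of the support of $\rho(t,\cdot)$. We use these
classical facts \cite[Chapters 9, 14, 15]{Vaz}: $\rho$ is continuous in time with
values in $L^1$, and $s$ is finite, continuous, nondecreasing, and locally
Lipschitz on $(0,\infty)$. The left end behaves symmetrically. We study the
unnormalized measure
\[
m^N_t=\sum_x\eta_t(x)\,\delta_{x/N}
\]
on the half-line $(s(t),\infty)$.

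To describe the limit, let $B$ be a Brownian motion with variance $t/2$. The process
\[
\sup_{q\le r\le t}\{s(r)+B_t-B_r\},\qquad t\ge q,
\]
is Brownian motion started from the boundary at time $q$ and reflected on it. For
each dyadic $q\in[0,T)$ take such a path $W^q$, the paths being independent until
they meet and equal afterwards (cf. \cite{Ar79,TW}). Put $W^q(t)=s(t)$ for $t<q$.

Let $\bb D_j=2^{-j}\bb Z\cap[0,T)$. For $q\in\bb D_j$, let $\tau_q=\tau_{q,j}$ be the
first time after $q$ at which $W^q$ meets an older path $W^{q'}$, $q'\in\bb D_j$.
On $(s(t),\infty)$ define
\[
\mf m^j_t=2\sum_{q\in\bb D_j}\delta_{W^q(t\wedge\tau_q)} .
\]
This measure gives mass $2$ to each distinct position of the paths at time $t$, and
mass $2$ to the place of each coalescence up to time $t$. Hence it increases with
$j$. Call its limit $\mf m_t$.

\begin{theorem}\label{main}
Let $t_i\in(0,T]$ and $G_i\in C_c^\infty((s(t_i),\infty))$, $1\le i\le p$. The
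processes $\{\mf m_t(G_i):t\le t_i\}$ are almost surely finite and continuous. The
processes $\{m^N_t(G_i):t\le t_i\}$ converge to them jointly in distribution, in the
uniform topology.
\end{theorem}

Let $NR^N_k(t)$ be the position of the $k$th particle from the right. Let $NY^N(t)$
be the position of the rightmost particle which belongs to a cluster. Let $R_k(t)$
be the $k$th atom of $\mf m_t$ from the right, counted with multiplicity, or $s(t)$
if there is no such atom.

\begin{theorem}\label{front}
The following limits hold in the uniform topology on $[0,T]$.
\begin{itemize}
\item[(a)] For fixed $k$, $R^N_k$ converges in distribution to $R_k$. For each $t>0$,
$R_1(t)>s(t)$ almost surely, and $R_k(t)$ exceeds any given level with positive
probability.
\item[(b)] If $k_N\to\infty$ and $k_N/N\to0$, then $R^N_{k_N}$ converges in
probability to $s$.
\item[(c)] $Y^N$ converges in distribution to $W^0$.
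\end{itemize}
\end{theorem}

Both theorems rest on the next result, which replaces the configuration in the
vacuum by finitely many tagged pairs.

\begin{theorem}\label{tags}
For each $j$ there are processes $W^{N,q}$ and stopping times $\tau^N_q$,
$q\in\bb D_j$, with the following properties.
\begin{itemize}
\item[(i)] The processes $W^{N,q}(\cdot\wedge\tau^N_q)$ converge jointly in
distribution, in the uniform topology, to the processes $W^q(\cdot\wedge\tau_q)$.
Here $\tau^N_0=\tau_0=\infty$.
\item[(ii)] For $t_0\le T$, $G\in C_c^\infty((s(t_0),\infty))$ and $\kappa>0$,
\[
\lim_{j\to\infty}\limsup_{N\to\infty}\bb P\Big[\sup_{t\le t_0}\Big|m^N_t(G)
-2\sum_{q\in\bb D_j}G\big(W^{N,q}(t\wedge\tau^N_q)\big)\Big|>\kappa\Big]=0 .
\]
\item[(iii)] $\sup_{t\le T}|W^{N,0}(t)-Y^N(t)|\to0$ in probability.
\end{itemize}
\end{theorem}

We also use a consequence of the hydrodynamic limit, derived in Section
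\ref{sec-local}. For each $\delta>0$ there is $c>0$ such that, with probability
tending to one,
\begin{equation}\label{dense}
\text{for all $t\le T$, at least $cN$ clusters lie within distance $\delta N$ of $Ns(t)$.}
\end{equation}

\noindent{\it Proof of Theorem \ref{main}.}
We may take $G_i\ge0$. By (i) and (ii), the Prokhorov distance between the laws of
$(m^N(G_i))_i$ and $(\mf m^j(G_i))_i$ vanishes as $N\to\infty$ and then
$j\to\infty$. So the laws of the continuous processes $(\mf m^j(G_i))_i$ form a
Cauchy sequence, and $(m^N(G_i))_i$ has the same limit. The processes $\mf m^j(G_i)$
are therefore tight, and they increase pointwise to $\mf m(G_i)$. Hence they converge
to it uniformly, in probability. \qed

\medskip
\noindent{\it Proof of Theorem \ref{front}.}
Part (c) follows from (i) and (iii). A particle which has just jumped belongs to a
cluster, so $\sup_tR^N_1\le s(0)\vee\sup_tY^N$. Also $\sup_tR_1\le\sup_t W^0$. Up to
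a small probability, we may thus cut off test functions at a large level.

Given $\delta>0$, take a partition $(t_i)$ of $[0,T]$ with
$s(t_i)-s(t_{i-1})\le\delta$. Apply Theorem \ref{main} to smooth functions which
rise from $0$ to $1$ on $[s(t_i)+a\delta,s(t_i)+(a+1)\delta]$, $a=1,2,\dots$. It
follows that the largest number of particles beyond $s+3\delta$ is tight. With
\eqref{dense}, this gives (b).

Suppose two integer-valued measures give these functions integrals which differ by
less than $1$. Then their $k$th atoms, truncated below at $s(t)$, are within
$C\delta$ of each other. Together with \eqref{dense}, this gives the limit in (a).
Since $s$ is locally Lipschitz, $R_1(t)\ge W^0(t)>s(t)$ almost surely. Finally, with
positive probability $k$ of the paths stay apart and end above a given level. \qed

\medskip
Section \ref{sec-path} contains two static inequalities. Section \ref{sec-bulk} proves
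the hydrodynamic limit, and Section \ref{sec-vac} the bounds in the vacuum. Section
\ref{sec-local} treats the motion of one cluster, and Section \ref{sec-tags} proves
Theorem \ref{tags}.

\section{Path estimates}\label{sec-path}

We read configurations as words. A jump $\eta\to\eta^x\ne\eta$ is allowed if
$c_x(\eta)>0$. The jumps
\[
110\to101\to011,\qquad 1110\to1101\to1011\to0111
\]
and their reverses are allowed in any environment. Thus the blocks $11$ and $111$ can
\emph{slide} across any letter in at most three jumps; no jump is needed to cross a $1$.
Two adjacent letters next to a block $11$ can be exchanged. It follows that words which
contain a cluster are connected by allowed jumps whenever they have the same length and
the same number of ones (cf. \cite{GLT,Bl}).

For a probability $\mu$ on $\{0,1\}^I$ and $\{x-1,\dots,x+2\}\subset I$, let
\[
D_x(\mu)=\frac12\sum_\eta c_x(\eta)\Big(\sqrt{\mu(\eta^x)}-\sqrt{\mu(\eta)}\Big)^2,
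\qquad D(\mu)=\sum_xD_x(\mu).
\]
The functional $D_x$ is convex, and it decreases on passing to a marginal. Consider
paths $\gamma$ of at most $\ell$ allowed jumps, with weights $\pi(\gamma)$. Suppose the
total weight passing through any given jump is at most $B$. By the Schwarz inequality,
for every $\kappa>0$,
\begin{equation}\label{path}
\sum_\gamma\pi(\gamma)\mu(\gamma_{\rm start})\le
(1+\kappa)\sum_\gamma\pi(\gamma)\mu(\gamma_{\rm end})+C_\kappa\,\ell B\sum_xD_x(\mu),
\end{equation}
where the last sum is over the bonds used.

\begin{lemma}\label{pairs}
Let $\Lambda$ be an interval of $r$ sites in the interior of $I$. Let $n$ be the number
of particles in $\Lambda$, and $P$ the number of occurrences of $11$ in $\Lambda$. Then
\[
E_\mu[P]\le C\Big(1+\frac{E_\mu[n^2]}r+r^2\sum_{x,x+1\in\Lambda}D_x(\mu)\Big).
\]
\end{lemma}

\begin{proof}
{\it Step 1.} All paths will preserve $n$ and the configuration outside $\Lambda$, so we
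fix both. As $P\le n$, we may assume $4\le n\le r/100$.

Let $\omega$ be a word of length $r-4$ with $n-4$ ones, and put $p(\omega)=P(\omega)+1$.
Let $\omega[x,y]$ be obtained by inserting $11$ at each of two cuts $x,y$ of $\omega$.
Then $p+1\le P(\omega[x,y])\le p+3$. A word with $P\ge6$ has at least
$P(P-3)/2\ge P^2/4$ such representations. Hence the words with $P\ge6+n^2/r$ contribute
to $E_\mu[P]$ at most
\begin{equation}\label{marked}
4\sum_{\omega:\,p(\omega)\ge n^2/r}\ \sum_{x,y}\frac{\mu(\omega[x,y])}{p(\omega)} .
\end{equation}

{\it Step 2.} Let $b=\lfloor r/4n\rfloor$. At least $r/2$ cuts $z$ of $\omega$ are
followed by $b$ zeros. For each such $z$ and each $1\le j\le b$, define a path from
$\omega[x,y]$ in four stages.
\begin{enumerate}
\item Slide the first block from $x$ to $z$.
\item Slide the second block from $y$ to $z$.
\item Slide three of these four ones across $j$ zeros, producing $1\,0^j\,111$.
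\item Slide the last two of them to cut number $y$ of the remaining word.
\end{enumerate}
Share the weight $1/p(\omega)$ equally among these paths. Each has length at most $Cr$ and
weight at most $2/(prb)\le Cn/(pr^2)$. Along a path, $|P-p(\omega)|\le C$. So all paths
through a given word have comparable values of $p$.

{\it Step 3.} Given the end word, a path is determined by the location of the block (at
most $Cp$ choices), that of the first inserted $1$ (at most $n$), and $x$ (at most $r$).
The weight arriving at a word is therefore at most $Cn^2/r$.

A given jump determines the location of the sliding block up to $C$ choices. In stages 1
and 2, $\omega$ is then recovered from the location of the other block, with at most $Cp$
choices. In stage 3, $\omega$ and $z$ are determined. In these three stages, two of $x,y,z$
remain free, as does $j$. The weight through the jump is at most $Cpr^2b/(prb)=Cr$.

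In stage 4, the location of the first inserted $1$ determines $\omega$, $z$ and $j$, while
$x$ and $y$ remain free. The weight is at most $Cnr^2\cdot n/(pr^2)\le Cr$, because
$p\ge n^2/r$. Now apply \eqref{path} to \eqref{marked}.
\end{proof}

For $k=3,4$, we say there is a \emph{$k$-contact} at $x$ if the sites $x,\dots,x+7$ hold at
least $k$ particles, two of which form a cluster.

\begin{lemma}\label{contacts}
Suppose $\mu$ is carried by configurations with at most $M\ge1$ particles. Let $\ell\ge10$,
and let $J\subset I$ be at distance at least $3\ell$ from the complement of $I$. Then
\[
\sum_{x\in J}\mu(\text{$k$-contact at }x)\le CM^3\big(\ell^{2-k}+\ell D(\mu)\big).
\]
\end{lemma}

\begin{proof}
Rearrange the eight sites, in boundedly many jumps, so that they begin with $k$ ones. If
$k=4$, slide the last three of these across $j$ letters to the right. Then, in both cases,
slide the last two across $i$ further letters. Take all $1\le i,j\le\ell$, and give each path
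the weight $\ell^{2-k}$.

From the end word, $x$ and the whole path are recovered, up to $C$ choices, once we locate
the block and the $k-2$ ones left behind. So the arriving weight is at most
$CM^3\ell^{2-k}$. In the same way, a given jump is used by at most $CM^3$ starting pairs
$(\eta,x)$, each of total weight one. Apply \eqref{path}.
\end{proof}

\section{``Bulk'' replacement}\label{sec-bulk}

In this section and the next, the process runs on $\bb Z/KN\bb Z$, and $\bb T=\bb R/K\bb Z$.
The integer $K$ is so large that $\rho$ is supported in $(-K/8,K/8)$ up to time $T$. Constants
may depend on $K$ and $T$. Let $\bar f(\alpha)$ be the mean of $f$ under the Bernoulli measure
of density $\alpha$.

\begin{proposition}\label{hydro}
For every local function $f$ and $G\in C(\bb T)$, in probability,
\[
\sup_{t\le T}\Big|\frac1N\sum_xG(x/N)f_x(\eta_t)-\int G(u)\bar f(\rho(t,u))\,du\Big|\to0 .
\]
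\end{proposition}

The difficulty is to exclude regions which have positive density and no clusters. The usual
block estimates give only the following alternative.

Let $\bar\mu$ be the average over $[0,T]$ of the laws of $\eta_t$. The entropy bound gives
$D(\bar\mu)\le C/N$ \cite[Chapter 5]{KL}. Let $f^\ell(u)$ be the average of $f_x$ over the
$\ell$ sites following $Nu$, and write $\eta^{(\ell)}$ when $f=\eta(0)$. Put
$p=\eta(0)\eta(1)$ and $a=c_0(\eta)(\eta(0)-\eta(1))^2$.

\begin{lemma}\label{blocks}
There is $\ell=\ell_N=o(N)$ such that the laws of $(\eta^{(\ell)},h^\ell,a^\ell)$ under
$\bar\mu$ are tight for the weak topology of $L^2(\bb T)$, and every limit has the form
$(r,v^2,4v^2(1-v))$. Here $0\le v\le1$, $E\|v'\|_2^2<\infty$, and $r=v$ almost everywhere on
$\{v>0\}$.
\end{lemma}

\begin{proof}
{\it Step 1.} Any limit of the space average of $\bar\mu$ is invariant under translations and
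under allowed jumps. On the event that there is a cluster, there are almost surely clusters
arbitrarily far to the right. Any adjacent transposition can then be made by allowed jumps. By
de Finetti's theorem, the limit is a mixture of Bernoulli measures and of a measure carried by
configurations without clusters (cf. \cite{Bl}). On such configurations $p=h=a=0$.

Put $v^\ell=\sqrt{p^\ell}$. It follows that
\begin{equation}\label{oneblock}
h^\ell-(v^\ell)^2,\qquad a^\ell-4(v^\ell)^2(1-v^\ell),\qquad v^\ell(\eta^{(\ell)}-v^\ell)
\end{equation}
vanish in $L^1(\bar\mu\otimes du)$ as $N\to\infty$ and then $\ell\to\infty$. So does the
difference of the averages of $p$ over two neighboring blocks.

{\it Step 2.} Let $\xi$ be the configuration outside an interval $[x,y]$, and let $x\le i,j<y$.
Sliding a block from $i$ to $j$ is a bijection from $\{p_i=1\}$ to $\{p_j=1\}$ which preserves
$\xi$. By the triangle inequality in $\ell^2$ and the Schwarz inequality,
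\[
E_{\bar\mu}\Big[\Big(\sqrt{E_{\bar\mu}[p_i|\xi]}-\sqrt{E_{\bar\mu}[p_j|\xi]}\Big)^2\Big]
\le C(y-x)\sum_{x\le z<y}D_z(\bar\mu).
\]
By convexity, we may replace $p_i$ and $p_j$ by their averages over the first and last $\ell$
positions. By Step 1, these averages are close in $L^1$ to functions of $\xi$. So the
conditioning can be removed, after averaging over translations. We obtain, uniformly in $z$,
\[
E_{\bar\mu}\|v^\ell(\cdot+z)-v^\ell\|_2^2\le Cz^2+o(1).
\]
If $\ell_N\to\infty$ slowly, then $v^\ell$ is tight for the strong topology of $L^2$, and its
limits satisfy $E\|v'\|_2^2\le C$. The lemma now follows from \eqref{oneblock}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hydro}]
We work along a subsequence on which the laws in Lemma \ref{blocks} converge. The argument is a
variant of Yau's method \cite{Yau}, in which the reference profile is the smoothed configuration
itself.

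{\it Step 1.} Let $S(r)=-r\log r-(1-r)\log(1-r)$. For small $\delta>0$ put
$r_\delta=\delta+(1-2\delta)r$ and $\beta(r)=S(r_\delta)$. Let $\iota$ be a smooth even mollifier
at scale $\eps$, supported in $[-\eps,\eps]$. View $\eta$ as the step function
$\eta(\lfloor Nu\rfloor)$, and define
\[
\Psi(\eta)=N\int\beta(\iota*\eta)\,du,\qquad V=N^2e^{\Psi}Le^{-\Psi}.
\]
We claim that, for fixed $\delta$,
\begin{equation}\label{Vsmall}
\lim_{\eps\to0}\limsup_{N\to\infty}\frac1N\,\bb E\int_0^TV^+(\eta_t)\,dt=0 .
\end{equation}

Let $\varphi=\iota*\beta'(\iota*\eta)$. Taylor's formula and \eqref{grad} give
\[
V/N=\int\Big(-h^\ell\varphi''+\tfrac12a^\ell(\varphi')^2\Big)du+o(1).
\]
By Lemma \ref{blocks}, this bounded variable converges in law under $\bar\mu$ to
\[
\mc F_\eps=2\int\big\{v'\,v\varphi'+(1-v)(v\varphi')^2\big\}\,du,
\qquad \varphi=\iota*\beta'(\iota*r).
\]

At distance more than $2\eps$ from $Z=\{v=0\}$, we have
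$\varphi'=\iota*[\beta''(\iota*v)\,(\iota*v')]$. At the other points, $|\varphi'|\le C/\eps$ and
$v(u)^2\le2\eps\int_{u-2\eps}^{u+2\eps}(v')^2$. These points contribute to
$\|v\varphi'\|_2^2$ at most $C\int_{\{{\rm dist}(\cdot,Z)\le4\eps\}}(v')^2$. This tends to zero,
since $v'=0$ almost everywhere on $Z$.

Thus $v\varphi'\to v\beta''(v)v'$ in $L^2$, and $|\mc F_\eps|\le C\|v'\|_2^2$. The limit of
$\mc F_\eps$ is
\[
2\int v\,(v')^2\beta''(v)\,\big[1+v(1-v)\beta''(v)\big]\,du .
\]
It is nonpositive, because $-1\le v(1-v)\beta''(v)\le0$ and $\beta''\le0$. Dominated convergence
proves \eqref{Vsmall}.

{\it Step 2.} Fix $\kappa>0$, and let $\mc B$ be the set of configurations with
\[
\Big|\frac1N\sum_xG(x/N)f_x(\eta)-\int G\,\bar f(\iota*\iota*\eta)\,du\Big|>\kappa .
\]
We claim that there is $c>0$, independent of $\eps$ and of small $\delta$, such that for large $N$
\begin{equation}\label{count}
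\sum_{\eta\in\mc B}e^{-\Psi(\eta)}\le e^{-cN}.
\end{equation}
Let $g=(\iota*\iota*\eta)_\delta$. By concavity of the logarithm,
\[
-\Psi/N\le\int\big[\eta\log g+(1-\eta)\log(1-g)\big]du+C\delta|\log\delta| .
\]
The possible functions $g$ are equicontinuous. Cover them by uniform balls of radius $\delta^2$,
with continuous centers $g_i:\bb T\to[\delta,1-\delta]$, whose number does not depend on $N$.

On the $i$th ball, $e^{-\Psi(\eta)}\le e^{CN\delta|\log\delta|}\nu_i(\eta)$, where $\nu_i$ is the
product measure with profile $g_i$. If also $\eta\in\mc B$, the empirical average differs from
$\int G\bar f(g_i)$ by at least $\kappa/2$. By the bounded differences inequality, this has
$\nu_i$-probability at most $2e^{-2cN}$, with $c=c(\kappa,f,G)$. This proves \eqref{count}.

{\it Step 3.} In probability, $-N^{-1}\log\mu^N(\eta_0)\to\int S(\rho_0)$ and
$\Psi(\eta_0)/N\to\int\beta(\iota*\rho_0)$. So, for small $\delta$, the event
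\[
A=\Big\{\mu^N(\eta_0)\le e^{cN/4-\Psi(\eta_0)},\ \int_0^TV^+(\eta_t)\,dt\le cN/4\Big\}
\]
has probability tending to one as $N\to\infty$ and then $\eps\to0$. The operator $N^2L-V$ is
symmetric for counting measure and annihilates $e^{-\Psi}$. By the Feynman--Kac formula and
\eqref{count},
\[
\bb P[A,\ \eta_t\in\mc B]\le e^{cN/2}\big\langle e^{-\Psi},e^{t(N^2L-V)}\one_{\mc B}\big\rangle
=e^{cN/2}\sum_{\mc B}e^{-\Psi}\le e^{-cN/2}.
\]
With probability tending to one, every visited configuration is seen at some multiple of $N^{-7}$
or at time $T$. So the probability of ever visiting $\mc B$ vanishes as $N\to\infty$ and then
$\eps\to0$.

Take $f=h$, for which $\bar h(\alpha)=\alpha^2$. By \eqref{grad}, the pairing of the empirical
density with a smooth function has bounded drift and vanishing martingale part. The density is
therefore tight, and its limits are bounded weak solutions of the porous medium equation. Such
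solutions are unique, since the $H^{-1}$ distance between two of them does not increase. Returning
to general $f$ gives the proposition.
\end{proof}

\section{``Vacuum'' estimates}\label{sec-vac}

Let $\mc V_t(\delta)$ be the arc of sites $x$ such that $x/N$ is at distance at least $\delta$ from
the convex hull of the support of $\rho(t,\cdot)$.

\begin{proposition}\label{vacuum}
For each $\delta>0$, the following hold with probability tending to one.
\begin{itemize}
\item[(a)] For all $t\le T$, there are at most $(\log N)^{12}$ particles in $\mc V_t(\delta)$.
\item[(b)] The times $t\le T$ with a $3$-contact in $\mc V_t(\delta)$ have measure at most
$N^{-1/2}$. Those with a $4$-contact have measure at most $N^{-5/4}$.
\end{itemize}
\end{proposition}

We need a bound on the Dirichlet form which is proportional to the local number of particles, up to
logarithms. For an interval $I$ of at least four sites, let $I_k$ be its $k$-neighborhood.

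\begin{lemma}\label{entropy}
Let $1\le M\le N/e$, $\lambda=\log(N/M)$ and $n\ge32\lambda$, with $I_{n+4}$ not the whole torus. Let
$A$ be an event of probability at least $1/2$ on which $I_{n+1}$ holds at most $M$ particles at all
times $t\le t_0$, where $t_0\le T$. Let $\mu^k_t$ be the law of $\eta_t|_{I_k}$ under
$Q=\bb P[\,\cdot\,|A]$. Then
\[
\int_0^{t_0}D(\mu_t^0)\,dt\le C\lambda^2M/n^2 .
\]
\end{lemma}

\begin{proof}
{\it Step 1.} For $F_t(\eta)$ Lipschitz in $t$, the exponential martingale and Jensen's inequality give
\[
E_Q\Big[F_{t_0}(\eta_{t_0})-F_0(\eta_0)-\int_0^{t_0}\big(\partial_tF+N^2e^{-F}Le^F\big)dt\Big]\le\log2 .
\]
This remains true if $Q$ is mixed with a small multiple of the stationary process with uniform
marginal. We may thus assume that $\mu_t^k$ is bounded away from zero, and remove the mixture at the
end. Take
\[
F_t(\eta)=\frac12\sum_{k\ge0}a_k\log\mu^k_t(\eta|_{I_k}),\qquad a_k=\frac{(n-k)^+}{n^2}.
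\]
Then $F\le0$ and $E_Q[\partial_tF]=0$. By subadditivity and concavity of entropy,
$-E_Q[F_{t_0}]\le C\lambda M$. Hence
\begin{equation}\label{FIR}
\sum_x\int_0^{t_0}\mc E_x\,dt\le\frac{C\lambda M}{N^2},\qquad
\mc E_x=E_Q\big[c_x\big(1-e^{F(\eta^x)-F(\eta)}\big)\big].
\end{equation}

{\it Step 2.} Fix $t$ and $x$. Let $k_0$ be the least $k\ge0$ with $\{x-1,\dots,x+2\}\subset I_k$. Only
bonds with $k_0\le n+1$ contribute to \eqref{FIR}. Let $R_k=\mu^k(\eta^x|_{I_k})/\mu^k(\eta|_{I_k})$, so
that $R_k=1$ for $k<k_0-2$. Put $d=D_x(\mu^{k_0})$ and
\[
w=\sum_{k\ge k_0}a_k,\qquad w'=\frac w2+\frac{64\lambda^2}{n^2},\qquad
B=\frac1{2w'}\sum_{k<k_0}a_k\log R_k .
\]
We have $w+w'\le1$. For $k\ge k_0$, $E_Q[c_x(1-\sqrt{R_k})]=D_x(\mu^k)\ge d$. By convexity of the
exponential,
\[
\mc E_x\ge wd+w'E_Q[c_x(1-e^B)].
\]
The function $B$ depends only on $\eta|_{I_{k_0}}$, and it changes sign under the exchange. For
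$B,p,q\ge0$,
\begin{align*}
p(1-e^B)+q(1-e^{-B})&=(\sqrt p-\sqrt q)^2-e^{-B}(\sqrt p\,e^B-\sqrt q)^2\\
&\ge-(\sqrt p-\sqrt q)^2-2p(e^B-1)^2 .
\end{align*}
Pairing $\eta$ with $\eta^x$, we obtain
\begin{equation}\label{bond}
\mc E_x\ge\frac{wd}2-\frac{64\lambda^2}{n^2}\,d-4w'E_Q\big[((e^B-1)^+)^2\big].
\end{equation}

{\it Step 3.} Let $\chi=\one\{\eta(x)\ne\eta(x+1)\}$. Then $d\le2E_Q[\chi]$. Let $R$ be the maximum of
$1$ and the $R_k$ with $k_0-2\le k<k_0$, and let $\gamma w'$ be the sum of the corresponding $a_k$.

With $j=(n-k_0)^+$, we have $\gamma w'\le2(j+2)/n^2$ and $w'\ge(j^2/4+64\lambda^2)/n^2$. Therefore
$\gamma\le1/(3\lambda)$ and $w'\gamma^2\le C/n^2$. Separating the cases $R\le e^{2\lambda}$ and
$R>e^{2\lambda}$ gives
\[
((e^B-1)^+)^2\le\gamma^2R^\gamma\log^2R\le C\gamma^2\big(\lambda^2\chi+e^{-\lambda}R\big).
\]
Given $\eta|_{I_k}$, there are at most two possible values of $\eta^x|_{I_k}$, so $E_Q[R]\le5$.

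The negative terms in \eqref{bond} thus sum over $x$ to at most
$Cn^{-2}(\lambda^2M+Ne^{-\lambda})\le C\lambda^2M/n^2$. When $k_0=0$, we have $w\ge1/2$ and
$d=D_x(\mu^0)$. Since $n\le KN$, the lemma follows from \eqref{FIR}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vacuum}]
The ends of the support are monotone and continuous. By partitioning time, it suffices to treat a fixed
arc $J$ during $[0,t_0]$, where $J$ is at distance more than $2\delta_0>0$ from the support at time $t_0$.
Let $J(d)$ be the set of sites within macroscopic distance $d$ of $J$.

{\it Step 1.} For integers $\lambda\ge\lambda_0$, put $d_\lambda=\delta_0+5\sum_{i\ge\lambda}i^{-2}$, with
$\lambda_0$ so large that $d_{\lambda_0}\le2\delta_0$. Let $A_\lambda$ be the event that $J(d_\lambda)$ holds
at most $M=Ne^{-\lambda}$ particles at all times $t\le t_0$. By Proposition \ref{hydro},
$\bb P[A_{\lambda_0}]\to1$. We claim that, for large $N$,
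\begin{equation}\label{iterate}
\bb P[A_\lambda\setminus A_{\lambda+1}]\le C\lambda^{-2}
\quad\text{if }\ \bb P[A_\lambda]\ge1/2\ \text{ and }\ M\ge\lambda^{12}.
\end{equation}

Apply Lemma \ref{entropy} with $A=A_\lambda$, $I=J(d_\lambda-2\lambda^{-2})$ and
$n=\lfloor N\lambda^{-2}\rfloor$. It gives $\int D(\mu^0_t)\,dt\le C\lambda^6M/N^2$. Cover the bonds of
$J(d_\lambda-3\lambda^{-2})$, with bounded overlap, by intervals of $r=\lfloor N\lambda^{-6}\rfloor$ sites. By
Lemma \ref{pairs}, the time integral of the number of patterns $11$ there has $Q$-mean at most
\[
C\big(N/r+M^2/r+r^2\lambda^6M/N^2\big)\le CM\lambda^{-6}.
\]
By \eqref{path}, the same holds for the pattern $101$.

Take a smooth $G\ge0$, equal to $1$ on $J(d_{\lambda+1})$ and vanishing off
$J(d_\lambda-4\lambda^{-2})$, with $|G'|\le C\lambda^2$ and $|G''|\le C\lambda^4$. Then $m_0^N(G)=0$. By
\eqref{grad}, the total variation of the drift of $m^N_t(G)$ has $Q$-mean at most $CM\lambda^{-2}$. Stop its
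martingale part when the bound in $A_\lambda$ first fails; the stopped martingale has variance at most
$C\lambda^4M$.

By the Markov and Doob inequalities, both parts stay below $M/6$ on $A_\lambda$, except with probability
$C\lambda^{-2}+C\lambda^4/M$. As $M/3<M/e$, this proves \eqref{iterate}.

Iterate until $Ne^{-\lambda}<\lambda^{12}$, which happens at some $\lambda\le\log N$. With probability at least
$1-C/\lambda_0-o(1)$, the arc $J(\delta_0)$ never holds more than $(\log N)^{12}$ particles. Since $\lambda_0$ is
arbitrary, (a) follows.

{\it Step 2.} Condition on this last event. Apply Lemma \ref{entropy} with $I=J(\delta_0/2)$ and
$n=\lfloor\delta_0N/4\rfloor$, and then Lemma \ref{contacts} with $\ell=\lfloor N^{2/3}\rfloor$. The mean time with
a $k$-contact in $J$ is at most $(\log N)^CN^{-2(k-2)/3}$. Markov's inequality gives (b).
\end{proof}

\section{``Local'' estimates at a tagged cluster}\label{sec-local}

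We return to $\bb Z$. Label the particles $x_1<\dots<x_n$. Let $y_i=x_{i+1}-x_i-1$ be the gaps, with $y_i=\infty$
if $i\le0$ or $i\ge n$. A \emph{group} is a maximal set of at least two consecutive particles whose gaps are at
most $1$. Its \emph{position} is that of its last particle, divided by $N$. Its \emph{height} is its position
minus $s(t)$.

A group just after a jump is a \emph{child} of a group just before the jump if they share a particle. The jumping
particle belongs to a group both before and after. So every group has a child and a parent. A \emph{right track}
always follows the rightmost child, and a \emph{left track} the leftmost one. All descendants of a group lie
between its two tracks. A right track which is at or above a line of descent remains so, and right tracks which
meet stay together.

For a group whose last particles are $k$ and $k+1$, define
\[
\Phi=x_k+x_{k+1}+4(n-k)+\psi(y_{k-1},y_k),
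\]
where $\psi(0,0)=1$, $\psi(0,1)=2/3$, $\psi(1,0)=1/3$, and $\psi=0$ otherwise. Write $[abc]$ for the event
$(y_{k-2},y_{k-1},y_k)=(a,b,c)$, and also for its indicator. Let $E$ be the event
$(y_{k-1},y_k,y_{k+1})=(0,0,2)$.

\begin{lemma}\label{corrector}
If $y_{k+1}\ge3$ or $y_{k+2}\ge2$, the drift $L\Phi$ along a right track satisfies
\begin{align*}
3L\Phi={}&2[000]+2[001]+2[010]+5[011]+[020]+[111]\\
&-2[100]-2[101]-[110]-2\cdot\one_E .
\end{align*}
\end{lemma}

\begin{proof}
Put $(z,u,v,w)=(y_{k-2},y_{k-1},y_k,y_{k+1})$, so that $v\le1$ and $w\ge2$. The jumps which can change $\Phi$ are
listed below.
\[
\begin{array}{llll}
\text{jump}&\text{condition}&\text{rate}&\text{increment of }\Phi\\ \hline
k+1\text{ right}&v=0&1&1-\psi(u,0)+\psi(u,1)\one_{w\ge3}\\
k+1\text{ left}&v=1&1&-1+\psi(u,0)-\psi(u,1)\\
k\text{ right}&v=1&1+\one_{u=0}&1+\psi(u+1,0)-\psi(u,1)\\
k\text{ left}&v=0,\ u\ge1&1+\one_{u=1}&-1+\psi(u-1,1)-\psi(u,0)\\
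k\text{ left}&u=v=1&1&-1+\psi(z,0)\\
k-1\text{ right}&u\ge1&\one_{z=0}+\one_{u=1}&\psi(u-1,v)-\psi(u,v)\\
k-1\text{ left}&z\ge1&\one_{u=0}+\one_{z=1}&\psi(u+1,v)-\psi(u,v)
\end{array}
\]
The index $k$ increases by one in the first line when $w=2$, and decreases by one in the fifth line.

Suppose $z\ge2$ and $w\ge3$. For $(u,v)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, the values of $3L\Phi$ are $2-2$,
$-2+4-2$, $2-4+2$ and $-2+3-3+2$. For $u\ge2$ the value is $3-3$. All of these vanish.

If $w=2$, the first line adds $-2\cdot\one_E$. If $z=0$, the last three lines add
$2[000]+2[001]+2[010]+5[011]+[020]$. If $z=1$, they add $[111]-2[100]-2[101]-[110]$.
\end{proof}

Along a right track, put $X=\Phi/2N$. Along a left track, if $i$ and $i+1$ are the first particles of the group,
use the mirror image $2NX=x_i+x_{i+1}+4(n-i)-\psi(y_{i+1},y_i)$.

From now on $M=(\log N)^{12}$. Let $1/\log N\le\delta\le1$. Let $\sigma=\sigma(K,\delta)$ be the first time at which a
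particle leaves $(-KN/4,KN/4)$ or one of the bounds of Proposition \ref{vacuum} is exceeded.

\begin{lemma}\label{tracks}
Consider tracks started at stopping times, and observed before $T\wedge\sigma$ while their heights are at least
$2\delta$. For large $N$ the following hold.
\begin{itemize}
\item[(a)] The jumps of $X$, and its distance to the position, are at most $CM/N$.
\item[(b)] $X$ is a martingale plus a process of total variation at most $N^{-1/5}$.
\item[(c)] The predictable covariation of the martingales of two tracks is
$\frac12\int\one\{\text{they are in the same group}\}\,dt$, up to a process of total variation at most $N^{-1/5}$.
\end{itemize}
The same error bounds hold for increments summed over disjoint time intervals.
\end{lemma}

\begin{proof}
Such a group and all particles to its right lie in $\mc V_t(\delta)$, so there are at most $M$ of them. This gives
(a). Only boundedly many jumps can change $X$ at a given time. By Lemma \ref{corrector}, the drift vanishes unless
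there is a $4$-contact. Its total variation is thus at most $CMN\cdot N^{-5/4}$.

When there is no $3$-contact, each observed group is an isolated pair. Its $X$ jumps by $\pm1/2N$, each at rate $N^2$,
and different pairs do not jump together. The remaining times contribute at most $CM^2N^{-1/2}$ to (c).
\end{proof}

We can now transfer the results of Sections \ref{sec-bulk} and \ref{sec-vac} to $\bb Z$. With common Poisson clocks,
the processes on $\bb Z$ and on the torus agree until a particle leaves $(-KN/4,KN/4)$. An exit on the right is made by
the last group, which follows a right track. By Lemma \ref{tracks} with $\delta=1$ and Doob's inequality, it has
probability at most $CT/K^2+o(1)$, with $C$ independent of $K$. The left side is symmetric.

Letting $K\to\infty$, we see that Propositions \ref{hydro} and \ref{vacuum} hold on $\bb Z$. The function
$t\mapsto\int_{s(t)-\delta/2}^{s(t)}\rho^2du$ is positive and continuous. So Proposition \ref{hydro}, with
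$f=\eta(0)\eta(1)$ and finitely many test functions, gives \eqref{dense}.

Fix $\delta_N\to0$, with $\delta_N\ge1/\log N$, so slowly that Proposition \ref{vacuum} holds on $\bb Z$ with
$\delta=\delta_N$. Take $\sigma=\sigma(K,\delta_N)$. Then $\limsup_N\bb P[\sigma\le T]$ vanishes as $K\to\infty$.
Below, processes are stopped at $\sigma$, and $K$ is sent to infinity last.

We twice use the following fact. A martingale with values in $[0,b]$, started at $a$, has mean quadratic variation at
most $ab$.

\begin{lemma}\label{split}
Fix a group at a given time. Outside an event of probability $CN^{-1/10}$, its two tracks stay within $N^{-1/10}$ of
each other while both are observed, and they are in different groups for a time at most $N^{-1/10}$.
\end{lemma}

\begin{proof}
By Lemma \ref{tracks}, their distance is within $CN^{-1/5}$ of a bounded nonnegative martingale started below
$CN^{-1/5}$. Up to $CN^{-1/5}$, its predictable variation is the time spent in different groups. Apply the maximal
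inequality and the preceding fact.
\end{proof}

Lemma \ref{tracks} says nothing at the free boundary. There we use the next estimate, which holds for any initial
configuration. In it, $\Phi$ refers to the last group, and $\mc C$ is the union of the ten events in Lemma
\ref{corrector}.

\begin{lemma}\label{FK}
There are $c,C_1>0$ such that, for every finite initial configuration with a cluster, every finite interval $\Lambda$
and every $t$,
\[
\bb P\Big[N^2\int_0^t(c\one_{\mc C}-L\Phi)\,dr\ge C_1|\Lambda|,\ \ \eta_t\text{ is supported in }\Lambda\Big]
\le e^{-|\Lambda|/2}.
\]
\end{lemma}

\begin{proof}
Each of the following maps is one-to-one and consists of one allowed jump to the right.
\begin{itemize}
\item Particle $k-2$ sends $[100]$, $[101]$, $[110]$ into $[000]$, $[001]$, $[010]$, respectively.
\item Particle $k+1$ sends $E$ into $[011]$, and $[000]\setminus E$ into $[001]$.
\item Particle $k$ sends $[001]$ into $[010]$.
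\end{itemize}
For a probability $\mu$, let $\Sigma=\mu[010]+\mu[011]+\mu[020]+\mu[111]$. By \eqref{path} and Lemma \ref{corrector},
\[
\mu(\mc C)\le C\Sigma+CD(\mu),\qquad 3E_\mu[L\Phi]\ge\Sigma-2\kappa\,\mu(\mc C)-C_\kappa D(\mu).
\]
Taking $\kappa$ small gives $E_\mu[c\one_{\mc C}-L\Phi]\le C_1D(\mu)$ for all $\mu$.

Let $U=(c\one_{\mc C}-L\Phi)/C_1$. We have shown that $L+U\le0$ on $\ell^2$ of the $n$-particle configurations with a
cluster. By the Feynman--Kac formula and the Schwarz inequality,
\[
\bb E\big[e^{N^2\int_0^tU\,dr};\ \eta_t\text{ is supported in }\Lambda\big]\le2^{|\Lambda|/2}.
\]
Markov's inequality completes the proof.
\end{proof}

We deduce that the boundary emits clusters at almost all times.

\begin{lemma}\label{emit}
For every $\eps>0$,
\[
\lim_{\eps'\to0}\limsup_{N\to\infty}\bb E\,\big|\{t\le T:\text{no group has height in }[2\eps',\eps]\}\big|=0 .
\]
\end{lemma}

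\begin{proof}
Take $\theta$ so small that $s$ varies by less than $\eps/16$ on intervals of length $\theta$. It suffices to bound by
$C\theta^2/\eps^2$, in the limit, the contribution of each interval $[q,q+\theta]$.

{\it Step 1.} Fix a spatial interval of length $\eps/16$ above $s(q)+\eps/8$. By Lemma \ref{tracks}, a given track
crosses it during $[q,q+\theta]$ with probability at most $C\theta/\eps^2+o(1)$. We discard events of this size. If
some group has height in $[\eps/4,3\eps/4]$ at time $q$, its right track then keeps a height in $[\eps/16,\eps]$, and
we are done.

Otherwise, let $x_0=N(s(q)+\eps/2)$. Take the right track of the last group before $x_0$, and the left track of the
first group after $x_0$, if there is one. Outside a discarded event, both stay at distance at least $\eps N/8$ from
$x_0$. The particles to the left of $x_0$ then evolve exactly as they would alone, with the same clocks.

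{\it Step 2.} Consider this left system on its own, and let $X=\Phi/2N$ refer to its last group. This group has height
at most $\eps$. By \eqref{dense}, its height is at least $-o(1)$. So only $o(N)$ particles lie to its right, and $X$
is within $o(1)$ of its position.

Write $O_P(1)$ for variables which are bounded in probability, uniformly in $N$ and $\eps'$. The table above shows that
the martingale part of $X$ has bounded variance rate. Since $X$ is bounded, $N\int L\Phi\,dt=O_P(1)$. Lemma \ref{FK}
now gives
\[
N\int_q^{q+\theta}\one_{\mc C}\,dt=O_P(1).
\]
So the drift of $X$ has total variation $O_P(1)$. Off $\mc C$, the first two lines of the table show that the variance
rate of $X$ is at least $1/9$.

Choose a smooth convex $f$ with $|f'|\le1$, with $f'''$ bounded, and with $f''\ge1/(8\eps')$ on $[-3\eps',3\eps']$.
Apply Dynkin's formula to $f(X-s)$. As $s$ is monotone, we get
\[
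\frac1{\eps'}\,\big|\{t\in[q,q+\theta]:|X-s|\le3\eps'\}\big|\le O_P(1)+o(1).
\]
At all other times the height of the group lies in $[2\eps',\eps]$.
\end{proof}

\section{Proof of Theorem \ref{tags}}\label{sec-tags}

Call $[2\eps',\eps]$ the \emph{strip}. By Lemma \ref{emit}, we can choose $\eps=\eps_N\to0$ and
$\eps'=\eps'_N\in[4\delta_N,\eps/4]$ such that the total time with no group in the strip tends to zero in probability.
Put $\theta=2^{-j}$.

\medskip
{\it Step 1: the tags.} At each time $q\in\bb D_j$ a tag is created, and it is initially free. As soon as the strip
contains a group, a free tag attaches to the highest group in the strip. It follows the right track of that group, and
becomes free again when its height is at most $\eps'$.

Let $W^{N,q}(t)$ be the position of its group when it is attached, and $s(t)$ otherwise. Let $\tau^N_q$ be the first
time at which it shares a group with an older tag. From then on, these two tags move together.

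Let $\mc M^q$ be the sum of the martingale parts of $X$ over the attached periods, and put $\omega=\mc M^q-s$. Let
$Z=X-s$ while the tag is attached. Keep $Z$ constant while it is free, with initial value $0$. Then $Z\ge0$. Up to an
error $N^{-1/5}$, the process $Z-\omega$ is nondecreasing and increases only when $Z\le2\eps$. Hence, uniformly in
$t\ge q$,
\[
W^{N,q}(t)=\sup_{q\le r\le t}\{s(r)+\mc M^q_t-\mc M^q_r\}+O(\eps).
\]

By Lemma \ref{tracks}, $\langle\mc M^q\rangle_t\to(t-q)/2$. The covariation with an older tag tends to zero up to time
$\tau^N_q$. Continue each $\mc M^q$ after $\tau^N_q$ by an independent Brownian motion with variance $t/2$. By the
martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the continued martingales converge to independent Brownian
motions. Their reflections therefore converge to independent reflected paths.

Since $s$ is locally Lipschitz, an older path is almost surely above $s$ when a younger one is born. By Girsanov's
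theorem, their heights from then on have a law equivalent to that of the moduli of the coordinates of a planar Brownian
motion started away from the origin. So meetings occur at positive heights and at distinct times, and each first meeting
is immediately followed by a crossing.

Tags cannot share a group while their positions differ, and right tracks cannot cross. By induction over the meeting
times, the times $\tau_q^N$ converge jointly with the paths to the times $\tau_q$, all truncated at $T$. This proves (i).

We record a comparison. Take a line of descent whose height is at most $\eps'$ at some time after or at $q$. At all later
times,
\begin{equation}\label{dominate}
\begin{gathered}
\text{either tag $q$ is free and the line has height less than $2\eps'$,}\\
\text{or tag $q$ is attached at or above the line.}
\end{gathered}
\end{equation}
Indeed, right tracks preserve order, the line cannot jump over the strip, and a free tag takes the highest group in the
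strip. For $q=0$, \eqref{dominate} applies to every line. With \eqref{dense}, this proves (iii).

\medskip
{\it Step 2: two nearby groups rarely both escape.} Fix $\delta>0$, and let $j$ be so large that $\theta^{1/3}<\delta$. For
$q\in\bb D_j$, let $\mc T_q$ be the ordered family of right tracks of the groups with height in $(\eps',\theta^{1/3}]$ at
time $q$. Kill a track when its height is at most $\eps'$. The family has at most $M$ members.

Let $e_q(t)$ be the number of consecutive pairs in $\mc T_q$ which are alive, in different groups, and at heights at least
$\delta$. We claim that
\begin{equation}\label{quartic}
\limsup_{N\to\infty}\bb E\int_q^T\one\{t<\sigma\}\,e_q(t)\,dt\le C\delta^{-6}\theta^{4/3}.
\end{equation}

For one consecutive pair, let $x$ and $y$ be the values of $X-s(q)$ on the lower and upper track. Stop when the tracks
meet, when one is killed, or at $\sigma$. As $s$ is nondecreasing, $0\le x\le y+CM/N$ until then. The function
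\[
H(x,y)=xy(y^2-x^2)
\]
is harmonic, and $|\nabla H|^2=(x^2+y^2)^3$. By Lemma \ref{tracks}, $H(x,y)$ is within $CN^{-1/5}$ of a bounded nonnegative
martingale. The predictable variation of this martingale is $\frac12\int|\nabla H|^2dt+O(N^{-1/5})$.

So the pair contributes at most $C\delta^{-6}(H_q+N^{-1/5})$ in conditional mean, where $H_q$ is the initial value. Now
$H_q\le2\theta(y-x)+CM/N$, and the differences $y-x$ telescope. Summing over the pairs gives \eqref{quartic}.

\medskip
{\it Step 3: untagged groups are rare.} Let $u(t)$ be the number of groups with height at least $\delta$ which carry no tag.
We claim that
\begin{equation}\label{cover}
\int_0^Tu(t)\,dt\to0\quad\text{in probability, as $N\to\infty$ and then $j\to\infty$.}
\end{equation}
In this limit, the following events have probability tending to one.
\begin{itemize}
\item The strip is empty for a total time less than $\theta$.
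\item Every tag $q$ has height at most $\theta^{1/3}$ during $[q,q+2\theta]$. This follows from Step 1 and Gaussian tails.
\item The conclusion of Lemma \ref{split} holds for the initial group of every member of every $\mc T_q$.
\end{itemize}
We work on these events.

Take a group with height at least $\delta$ at a time $t$, and a line of its ancestors. The line starts at height at most
$0$. Let $r$ be the end of its last stay at heights at most $\eps'$, and choose $q\in\bb D_j$ with $q<r\le q+\theta$. Put
$q'=q+2\theta$.

By \eqref{dominate} and the second event, $t>q'$. By the first event, tag $q$ is attached at some time in $[r,q']$. By
\eqref{dominate}, it then stays attached, at or above the line, until time $t$. So at time $q'$ both the tag and the line
sit on initial groups of $\mc T_{q'}$. The right tracks of these two groups are alive at time $t$.

Suppose that the two tracks of the ancestor at time $q'$ are in the same group at time $t$. This is then our group. If it
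carries no tag, some member of $\mc T_{q'}$ lies strictly above it. So it contains the lower member of a pair counted by
$e_{q'}(t)$. Distinct groups give distinct pairs.

Thus $u(t)\le\sum_{q'}e_{q'}(t)$, except on a set of times of measure at most $C2^jMN^{-1/10}$. On that set $u\le M$. The sum
over $q'$ of the bounds \eqref{quartic} is $O(\theta^{1/3})$. This proves \eqref{cover}.

\medskip
{\it Step 4: transport of mass.} Choose $\delta$ so that $G$ is supported in $(s(t_0)+2\delta,\infty)$. A tag is attached and
freed only where $G$ vanishes. By Lemma \ref{tracks}, uniformly in $t\le t_0$,
\begin{equation}\label{tagside}
2G\big(W^{N,q}(t\wedge\tau_q^N)\big)=2\int G'(X)\,d\mc M^q+\frac12\int G''(X)\,dr+o(1),
\end{equation}
where the integrals run over the attached times before $t\wedge\tau_q^N$. A tagged group carries exactly one tag with
$t<\tau^N_q$, namely the oldest.

We compare the sum of \eqref{tagside} over $q$ with $m^N_t(G)$, which starts from $0$. Blocked particles contribute neither
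to the drift of $m^N_t(G)$ nor to its martingale. Times with a $3$-contact contribute $O(M^2N^{-1/2})$ to all drifts and
predictable variations. At the other times every relevant group is an isolated pair. The untagged pairs contribute at most
$C\int u\,dt$ to the drift and to the predictable variation.

Consider a tagged isolated pair. One of its jumps changes $X$ by $\pm1/2N$, and it changes $m^N(G)$ by
$\pm G'(X)/N+O(M/N^2)$. So its martingale matches the one in \eqref{tagside}, up to a vanishing error.

Let $\chi=1$ if the last gap of the tagged group is $0$, and $\chi=-1$ if it is $1$. The sum of $h_x$ near an isolated pair
is $2$ for the pattern $11$ and $-1$ for $101$. By \eqref{grad}, the pair adds
\[
G''(X)\big(\tfrac12+\tfrac32\chi\big)+O(M/N)
\]
to the drift of $m^N(G)$.

For an isolated pair $L\chi=-4\chi$, and always $|L\chi|\le C$. Dynkin's formula for $N^{-2}\chi$ shows that
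$\int\chi\,dt\to0$ in probability, uniformly over intervals on which the tag is attached. The process $G''(W^{N,q})$ has
continuous limits, so $\int G''(X)\chi\,dt\to0$ as well. The drift therefore matches the one in \eqref{tagside}.

In conclusion, the difference in (ii) is the sum of three terms: a term which vanishes as $N\to\infty$, a drift bounded by
$C\int_0^Tu\,dt$, and a martingale whose predictable variation is bounded by $C\int_0^Tu\,dt$. By \eqref{cover} and Doob's
inequality, with the martingale stopped when its variation reaches a small level, (ii) follows. \qed

\begin{thebibliography}{99}

\bibitem{Ar79} R. Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem{Ar83} R. Arratia, The motion of a tagged particle in the simple symmetric exclusion system on $\bb Z$,
\emph{Ann. Probab.} 11 (1983), 362--373.

\bibitem{BT} L. Bertini and C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged
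particle, \emph{J. Stat. Phys.} 117 (2004), 549--580.

\bibitem{Bl} O. Blondel, Stationary measures for the Porous Medium Model, arXiv:2411.17524.

\bibitem{BCSS} O. Blondel, C. Canc\`es, M. Sasada and M. Simon, Convergence of a degenerate microscopic dynamics to the porous
medium equation, arXiv:1802.05912.

\bibitem{BES} O. Blondel, C. Erignoux and M. Simon, Stefan problem for a nonergodic facilitated exclusion process,
\emph{Probab. Math. Phys.} 2 (2021), 127--178.

\bibitem{CS} M. Conroy and S. Sethuraman, Gumbel laws in the symmetric exclusion process, \emph{Comm. Math. Phys.} 402 (2023).

\bibitem{EK} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fritz} J. Fritz, On the diffusive nature of entropy flow in infinite systems: remarks to a paper by
Guo--Papanicolaou--Varadhan, \emph{Comm. Math. Phys.} 133 (1990), 331--352.

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli, Hydrodynamic limit for a particle system with degenerate rates,
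\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 887--909.

\bibitem{HK} P. I. Hurtado and P. L. Krapivsky, Compact waves in microscopic nonlinear diffusion, arXiv:1112.5988.

\bibitem{JLS09} M. Jara, C. Landim and S. Sethuraman, Nonequilibrium fluctuations for a tagged particle in mean-zero
one-dimensional zero-range processes, \emph{Probab. Theory Related Fields} 145 (2009), 565--590.

\bibitem{JLS13} M. Jara, C. Landim and S. Sethuraman, Nonequilibrium fluctuations for a tagged particle in one-dimensional
sublinear zero-range processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 611--637.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{TW} B. T\'oth and W. Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

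\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
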